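\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\op}{\operatorname}
\newcommand{\vare}{\varepsilon}
\newcommand{\eh}{\widehat{\varepsilon}}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\renewcommand{\L}{\mathbf L}
\renewcommand{\S}{\mathbf S}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}

\keywords{quasivariety, quasi-equational theory, congruence lattice,
semilattice with operators}
\subjclass[2020]{08C15, 08A30, 06A12}

\begin{document}

\title[Quasi-equational theories as congruences]%
{Quasi-equational Theories as Congruences of a Semilattice with
Operators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Nation proved that the subquasivariety lattice of any
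quasivariety of structures is dually isomorphic to the congruence lattice
of a semilattice with operators. We give a short proof, in which models
for a congruence are read off from the order of the quotient semilattice.
The same argument yields the version for quasi-identities in $n$ variables.
\end{abstract}

\maketitle

\section{Motivation and conventions}

The aim of this note is to simplify the proof of a theorem of Adaricheva
and Nation \cite[Theorem~5]{AN}. For a quasivariety $\K$, the compact
$\K$-congruences of the countably generated free structure form a
semilattice, on which the endomorphisms act as operators. The theorem
identifies the congruences of this algebra with the quasi-equational
theories that extend the theory of $\K$.

The original proof sets up a Galois connection between subquasivarieties
and certain quasi-orders, and converts the quasi-orders to congruences.
A second route goes through lattices of algebraic subsets. It combines
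the description of subquasivarieties due to Gorbunov and Tumanov~\cite{GT}
and Hoehnke~\cite{H} with the duality of Fajtlowicz and Schmidt~\cite{FS},
as extended to operators by Hyndman, Nation and Nishida~\cite{HNN};
see also \cite{AHNN}.

The proof below needs neither intermediate lattice. We assign to a class
of structures the relation of having the same solutions in that class.
This is an order embedding of theories into congruences almost by
definition, and one calculation shows that it is onto. The appendix
records which ingredients come from earlier work and which steps have
been removed.

We use only the background needed to state the theorem, for which see
Gorbunov~\cite{G}. A signature may have any number of finitary function
and relation symbols. An \emph{atomic formula} is $s \approx t$ or
$R(s_1,\dots,s_k)$, with terms as arguments. We write a
\emph{quasi-identity} as $\Phi \Rightarrow \alpha$, where $\alpha$ is an
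atomic formula and $\Phi$ is a finite, possibly empty, set of them.
A \emph{quasivariety} is the class of models of a set of quasi-identities,
and $\op{L}_q(\K)$ is the lattice of quasivarieties contained in $\K$.

Fix a quasivariety $\K$ and a nonempty set $X$ of variables, and let
$\F=\F_{\K}(X)$ be the $\K$-free structure on $X$. Thus $\F\in\K$, and for
$\A\in\K$ we may identify assignments $X\to A$ with homomorphisms
$h:\F\to\A$. The \emph{kernel} $\ker h$ is the set of atomic formulae in
the variables $X$ that are true under $h$.

A \emph{congruence} on $\F$ is a set $\psi$ of atomic formulae in $X$ that
contains those true of the generators of $\F$ and is closed under the rules
of equality. Since every element of $\F$ is the value of a term, this is
the notion of \cite{AN,G}, with the equivalence relation and the relational
part listed together. The quotient $\F/\psi$ comes with a natural
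surjection $\F\to\F/\psi$ whose kernel is $\psi$. We call $\psi$ a
\emph{$\K$-congruence} if $\F/\psi\in\K$. As $\K$ is closed under
substructures, the $\K$-congruences are exactly the kernels of
homomorphisms from $\F$ into members of $\K$.

To say that $\F/\psi\in\K$ is to say that $\psi$ is closed under all
substitution instances of the quasi-identities of $\K$. These rules, like
those of equality, have finitely many premises. Hence the
$\K$-congruences form an algebraic lattice $\op{Con}_{\K}\F$ under
inclusion, whose compact elements are the finitely generated ones.
We write $[\Phi]$ for the $\K$-congruence generated by a finite set $\Phi$.
Then $[\varnothing]=0$ and $[\Phi]\vee[\Psi]=[\Phi\cup\Psi]$, and for
$h:\F\to\A$ with $\A\in\K$,
\begin{equation}\label{sat}
[\Phi]\le\ker h \iff \text{every formula of $\Phi$ is true under $h$.}
\end{equation}

\section{Quotients of semilattices}

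We need one fact about semilattices. It is the separation argument from
the Fajtlowicz--Schmidt duality; compare \cite[Theorem~2]{AN}.

\begin{lm}\label{cut}
Let\/ $\T$ be the join semilattice of compact elements of an algebraic
lattice\/ $\L$, and let $\theta$ be a congruence of\/ $\T$. For each
$c\in T$ there is an element $\psi_c\in L$ such that, for all $a\in T$,
\[ a\le\psi_c \iff a/\theta\le c/\theta . \]
\end{lm}

\begin{proof}
Put $\psi_c=\bigvee\{d\in T: d/\theta\le c/\theta\}$. If $a\le\psi_c$,
then by compactness $a\le d_1\vee\dots\vee d_k$ with every
$d_i/\theta\le c/\theta$. The quotient map preserves finite joins, so
$a/\theta\le c/\theta$. The converse holds by the definition of $\psi_c$.
\end{proof}

\section{The representation of quasivarieties}

From now on, $\T$ is the semilattice of compact elements of
$\op{Con}_{\K}\F$. Given $\vare\in\op{End}\F$, choose for each $x\in X$ a
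term representing $\vare(x)$, and let $\vare\Phi$ be the result of
substituting these terms for the variables in $\Phi$. Following \cite{AN},
put $\eh\,[\Phi]=[\vare\Phi]$.

\begin{lm}\label{adj}
The map $\eh:T\to T$ is well defined and preserves $\vee$ and $0$.
For $a\in T$ and every homomorphism $h$ from $\F$ into a member of\/ $\K$,
\[ \eh a\le\ker h \iff a\le\ker h\vare . \]
\end{lm}

\begin{proof}
The formulae $\vare\Phi$ are true under $h$ exactly when the formulae
$\Phi$ are true under $h\vare$. By \eqref{sat}, this says that
$[\vare\Phi]\le\ker h$ if and only if $[\Phi]\le\ker h\vare$. So the set
of $\K$-congruences above $[\vare\Phi]$ depends only on $[\Phi]$ and
$\vare$, and therefore so does $[\vare\Phi]$. Substitution preserves
unions and the empty set, whence $\eh$ preserves $\vee$ and $0$.
\end{proof}

Thus we have a semilattice with operators
\[ \S_X=\langle T,\vee,0,\widehat{\E}\rangle, \qquad
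   \widehat{\E}=\{\eh:\vare\in\op{End}\F\}. \]
Write $\S_\omega$ for this algebra when $X$ is countably infinite, and
$\S_n$ when $|X|=n$. Here are the theorem of Adaricheva and Nation and its
$n$-variable companion \cite[Theorems~5 and~6]{AN}.

\begin{thm}\label{main}
For every quasivariety $\K$ of structures, $\op{L}_q(\K)$ is dually
isomorphic to $\op{Con}\S_\omega$.
\end{thm}

\begin{thm}\label{nvar}
For every quasivariety $\K$ and integer $n\ge1$, the lattice
$\op{Con}\S_n$ is isomorphic to the lattice of quasi-equational theories
obtained from that of\/ $\K$ by adding axioms in at most $n$ variables.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{nvar}]
For a class $\Y\subseteq\K$, let $\op{Th}(\Y)$ be the set of
quasi-identities in the variables $X$ that hold in $\Y$. Define a relation
$\Theta(\Y)$ on $T$ by letting $a\mathrel{\Theta(\Y)}b$ mean that
\[ a\le\ker h \iff b\le\ker h \]
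for every homomorphism $h$ from $\F$ into a member of $\Y$.

\smallskip
\emph{Claim a. $\Theta(\Y)$ is a congruence of\/ $\S_X$.}
It is clearly an equivalence relation. It respects joins because
$a\vee c\le\ker h$ means that $a\le\ker h$ and $c\le\ker h$. It respects
each $\eh$ by Lemma~\ref{adj}, since $h\vare$ maps into the same structure
as $h$.

\smallskip
\emph{Claim b. For $\Y,\Z\subseteq\K$, we have
$\Theta(\Y)\subseteq\Theta(\Z)$ if and only if\/
$\op{Th}(\Y)\subseteq\op{Th}(\Z)$.}
By \eqref{sat}, a quasi-identity $\Phi\Rightarrow\alpha$ lies in
$\op{Th}(\Y)$ exactly when
$[\Phi]\mathrel{\Theta(\Y)}[\Phi\cup\{\alpha\}]$, and likewise for $\Z$.
This gives the forward implication. For the reverse, \eqref{sat} shows that
$[\Phi]\mathrel{\Theta(\Y)}[\Psi]$ exactly when $\op{Th}(\Y)$ contains
$\Phi\Rightarrow\beta$ for all $\beta\in\Psi$ and $\Psi\Rightarrow\alpha$
for all $\alpha\in\Phi$.

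\smallskip
\emph{Claim c. Every congruence $\theta$ of\/ $\S_X$ is $\Theta(\Y)$ for
some $\Y\subseteq\K$.}
Take the $\K$-congruences $\psi_c$ provided by Lemma~\ref{cut}, and let
\[ \Y=\{\F/\psi_c : c\in T\}, \]
with natural maps $p_c:\F\to\F/\psi_c$. The homomorphisms
$h:\F\to\F/\psi_c$ are precisely the maps $p_c\vare$ with
$\vare\in\op{End}\F$: given $h$, choose $\vare(x)\in p_c^{-1}(h(x))$ for
each $x\in X$. By the two lemmas,
\[ a\le\ker p_c\vare \iff \eh a\le\psi_c
   \iff (\eh a)/\theta\le c/\theta . \]
Letting $c$ and $\vare$ vary, we obtain
\begin{align*}
a\mathrel{\Theta(\Y)}b
 &\iff (\eh a)/\theta \text{ and } (\eh b)/\theta
       \text{ have the same upper bounds, for all }\vare\\
 &\iff (\eh a)/\theta=(\eh b)/\theta \text{ for all }\vare\\
 &\iff a\mathrel{\theta}b .
\end{align*}
The last equivalence holds because $\theta$ respects the operators, and
the identity map is one of them.

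\smallskip
By the three claims, $\op{Th}(\Y)\mapsto\Theta(\Y)$ is an order isomorphism
from $\{\op{Th}(\Y):\Y\subseteq\K\}$ onto $\op{Con}\S_X$. On passing to
their models in $\K$, the sets $\op{Th}(\Y)$ correspond bijectively, with
the order reversed, to the subclasses of $\K$ defined relative to $\K$ by
quasi-identities in $X$. For countably infinite $X$ these are all the
subquasivarieties, which proves Theorem~\ref{main}. For $|X|=n$ they are
the model classes of the theories in Theorem~\ref{nvar}, which proves that
theorem as well.
\end{proof}

\section{Interpretation}

Let $X$ be countably infinite. An element of $T$ is a finite system of
atomic formulae, taken up to equivalence in $\K$. For $\Q\in\op{L}_q(\K)$,
the congruence $\theta=\Theta(\Q)$ identifies two systems when they have
the same solutions in every member of $\Q$. So $a/\theta\le c/\theta$ says
that $c$ implies $a$ in $\Q$, and $\psi_c$ collects all the consequences of
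$c$. In other words, $\F/\psi_c$ is the structure presented in $\Q$ by the
generators $X$ and the relations $c$. Claim~c works because these
structures can be written down from $\theta$ alone, before $\Q$ is known
to exist.

The applications in \cite{AN} also use the way the isomorphism treats
varieties, and this can be read off at once. We have
$[\Phi]\mathrel{\Theta(\Q)}0$ exactly when each formula of $\Phi$ is a law
of $\Q$. Hence two subquasivarieties give congruences with the same
$0$-class if and only if they generate the same variety $\mathscr V$.
The largest such subquasivariety is $\K\cap\mathscr V$, so it corresponds
to the least congruence with that $0$-class. Thus equational closure
corresponds to the natural equa-interior operator of \cite{AN}.

\section{Appendix: Comparison with earlier proofs}

The algebra $\S_X$ and the isomorphism are those of Adaricheva and Nation:
$\Theta(\Y)$ is the symmetric part of their quasi-order $\Delta(\Y)$.
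The equivalence in Lemma~\ref{adj} and the lifting of $h$ to an
endomorphism both occur in their proof, and the structures $\F/\psi_c$ are
the countermodels that they reach by a recursion. The following parts of
their argument are no longer required.
\begin{itemize}
\item The lattice $\op{Don}\S$ of quasi-orders, and the verification that
it is isomorphic to $\op{Con}\S$.
\item The map from relations back to classes of structures, and the proof
that its values are closed under substructures, products and ultraproducts.
\item The recursive construction of a countermodel, and the induction that
determines which compact congruences lie below its kernel.
\item The separate proofs that this structure satisfies the given
implications and refutes the chosen one. The calculation in Claim~c does
both together.
\end{itemize}
Both proofs use the fact that quasivarieties are defined by
quasi-identities, so none of this saving comes from an extra assumption.

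The second route composes two correspondences, and we compare with what
they assert rather than with a particular exposition. The first
\cite{GT,H} matches subquasivarieties with suitably invariant
\emph{algebraic subsets} of $\op{Con}_{\K}\F$, that is, subsets closed under
meets and nonempty directed joins. The second \cite{FS,HNN} matches these
subsets with congruences, using the adjoints of the operators. Our proof
keeps the adjunction, as Lemma~\ref{adj}, and the easy half of the duality,
as Lemma~\ref{cut}. It never considers an arbitrary algebraic subset.
It therefore has no need to show that each invariant one comes from a
quasivariety, or that each comes from a congruence. Of course, that route
also yields the description by algebraic subsets, which ours does not.

Related ideas are familiar in algebraic logic. Building a model from the
consequences of a set of premises is Lindenbaum's method, and
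Quackenbush~\cite{Q} used congruences to prove the completeness of
quasi-equational logic. Galatos and Tsinakis~\cite{GaT} treat
substitution-invariant consequence relations as quotients of modules.
Pilitowska and Zamojska-Dzienio~\cite{PZ}, following Ku\v ril and Pol\'ak,
match algebraic closure operators with congruences on algebras of finite
subsets. No result of these papers is used above.

\end{document}
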